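\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,url}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kup}[1]{\langle #1\rangle_{\mathrm{Kup}}}

\title{Kempe curves and the $\mathfrak{sl}_3$-web algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we describe equivariant $\mathfrak{sl}_3$-foam homology, and with it the $\mathfrak{sl}_3$-web algebra $K^S$, in terms of Tait colorings and Kempe moves alone. The colorings of a closed web index the components of a projective curve, which records the one-skeleton of the web variety. We prove that foam homology is the module of sections of an explicit square root of the (twisted) canonical bundle of this curve, and that the product in $K^S$ is a convolution over colorings.

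The cohomology of the web variety corresponds to the trivial bundle instead. This allows us to answer a question of Kamnitzer: $K^S$ is not in general the convolution algebra of the web varieties. We also determine all sign strings for which the equivariant form of his question has a positive answer. There are finitely many.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a geometric description of the $\mathfrak{sl}_3$-web algebra $K^S=\bigoplus_{u,v}{}_uK_v$ of Mackaay, Pan and Tubbenhauer~\cite{mpt}. Here $S$ is a sign string, $u$ and $v$ run over Kuperberg's basis webs with boundary $S$, and ${}_uK_v$ is Khovanov's foam homology of the closed web $u^*v$.

Fontaine, Kamnitzer and Kuperberg~\cite{fkk} attach to each web $u$ a projective variety $Q(u)$, which maps to the Satake fiber $F(S)$. Kamnitzer asked whether $K^S$ is the convolution algebra formed by the cohomology of these varieties over $F(S)$. This is Question 1.1 in~\cite{mpt}. We show that it is not, and we find what has to replace the cohomology.

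Let $T\subset \mathrm{SU}(3)$ be the diagonal torus and $R=H_T^*(\mathrm{pt})$. We write $\F(w)$ for the foam homology over $R$ of a closed web $w$, and $K^S_T$ for the web algebra over $R$. Our main results are the following.
\begin{enumerate}
\item $\F(w)$ is isomorphic to a module $\M(w)$ of polynomial valued functions on the Tait colorings of $w$. It is cut out by explicit congruences, one for each set of simultaneous Kempe moves, and its definition involves no foams (Theorem~\ref{thm:main}).
\item Under this isomorphism, the product in $K^S_T$ is a convolution over colorings with explicit monomial weights (Theorem~\ref{thm:algebra}).
\item The colorings of $w$ index the components of a Gorenstein curve $\pi\colon C(w)\to\bP^1$, which we call the \emph{Kempe curve}. There is a line bundle $\Theta$ on it such that
\[
\F(w)\cong\bigoplus_{j\in\bZ}H^0\big(C(w),\Theta(j)\big)\qquad\text{and}\qquad \Theta^{\otimes 2}\cong\omega_{C(w)}(2-\varepsilon),
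\]
where $\varepsilon\in\{0,1\}$ is the parity of half the number of vertices of $w$. The Kuperberg bracket of $w$ is the splitting type of $\pi_*\Theta$ (Theorem~\ref{thm:theta}).
\item The ring $H_T^*(Q(w))$ acts on $\F(w)$. This module is free on one homogeneous generator if and only if $w$ is series-parallel (Theorem~\ref{thm:sp}).
\item All webs $u^*v$ with a given boundary $S$ have this property if and only if $S$ has length at most five or is a cyclic rotation of $(++-+--)$ or $(++--+-)$ (Theorem~\ref{thm:strings}).
\item Kamnitzer's question has a negative answer for $S=(++++++)$, whatever degree shifts and whatever convolution product one uses (Theorem~\ref{thm:no}).
\end{enumerate}
The first result is the heart of the paper. We show that foams satisfy the congruences, and that the congruences force a certain pairing to take polynomial values. Since that pairing is already perfect on foam homology, there is no room for further solutions. The delicate point is the signs. We control them by treating the vertices of a web as generators of a Clifford algebra.

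\medskip
Let us place these results in the literature. For $\mathfrak{sl}_2$, Stroppel and Webster~\cite{sw} realized Khovanov's arc algebra~\cite{kh} as a convolution algebra on the intersections of the components of a Springer fiber. These intersections are products of projective lines, and square roots of canonical bundles also play a role in their work. For $\mathfrak{sl}_3$, our results show that the square root can no longer be replaced by a trivial bundle.

For a closed web, $Q(w)$ is homeomorphic to a moduli space of lines studied by Lobb and Zentner~\cite{lz}, who proved that its Euler characteristic is the evaluation of the web at $q=1$. It is known that such spaces can be singular, and we do not claim this as new. Describing equivariant cohomology by congruences at fixed points goes back to Chang and Skjelbred~\cite{cs} and to Goresky, Kottwitz and MacPherson~\cite{gkm}. Fiebig~\cite{fie} developed this point of view for categories of Soergel type.

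On the side of foams, the decomposition by colorings is due to Gornik~\cite{g}. The evaluation of closed foams as a sum over colorings, and the idea of cancelling its poles by Kempe moves, are due to Robert and Wagner~\cite{rw}; see also~\cite{kr}. Our Proposition~\ref{prop:foamsinM} is a version of their argument for foams with boundary. That an $\mathfrak{sl}_3$-theory degenerates into $\mathfrak{sl}_2$- and $\mathfrak{sl}_1$-theories when two roots collide is known from~\cite{mv} and~\cite{rowe}. What we add is the exact gluing data, the identification of the result as a theta characteristic, and the consequences for web varieties.

We should be plain about the scope. We only treat $\mathfrak{sl}_3$ and planar webs. The results concern the structure of the web algebra, and we derive no new statement about link homology from them.

\medskip
The contents of the sections are as follows.
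\begin{enumerate}
\item Section~\ref{sec:basic} fixes our conventions for webs, foams and web varieties.
\item Section~\ref{sec:module} defines $\M(w)$ and maps foams into it.
\item Section~\ref{sec:algebra} proves the first two results.
\item Section~\ref{sec:curve} introduces the Kempe curve and proves the remaining ones.
\item The Appendix contains two elementary lemmas, on functions on cubes and on Clifford monomials.
\end{enumerate}

\section{Basic definitions and background}\label{sec:basic}

\subsection{Webs}
A \emph{web} is an oriented trivalent plane graph in which every vertex is a source or a sink. We allow circles without vertices, and count them as edges. A web may have boundary points, whose orientations form a sign string $S$ of length $\ell(S)$. The webs with boundary $S$ and no interior circles, digons or squares form Kuperberg's basis $B^S$~\cite{ku}. We only consider $S$ for which $B^S$ is non-empty. We write $u^*$ for the mirror image of $u$ with reversed orientation, and $u^*v$ for the closed web obtained by gluing $u^*$ to $v$.

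The Kuperberg bracket $\Kup{w}$ of a closed web is computed by three rules. A circle contributes $[3]=q^2+1+q^{-2}$, a digon contributes $[2]=q+q^{-1}$, and a square is the sum of its two resolutions.

A \emph{coloring} (Tait coloring) of a web assigns to each edge an element of $\{1,2,3\}=\bZ/3$, so that the three edges at any vertex have distinct colors. The number of colorings of a closed web satisfies the three rules at $q=1$, so it is the value of $\Kup{w}$ at $q=1$.

Let $c$ be a coloring of a closed web. The edges whose color is not $k$ form disjoint simple closed curves, the \emph{$k$-cycles} of $c$. We denote their number by $n_k(c)$ and put
\[
n(c)=n_1(c)+n_2(c)+n_3(c).
\]
Given a set $A$ of $k$-cycles, we obtain a new coloring $c^A$ by exchanging the colors $k+1$ and $k+2$ on each of them. These are the \emph{Kempe moves}. The $2^{n_k(c)}$ colorings $c^A$ form the \emph{$k$-cube} of $c$. For fixed $k$, the $k$-cubes partition the set of colorings.

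The three sheets of a foam along a singular arc are cyclically ordered. This induces a cyclic order on the edges at each vertex of a web, which is counterclockwise at one of the two types of vertices and clockwise at the other. It will not matter which is which. Corresponding vertices of $w$ and $w^*$ get the same cyclic order. A vertex or singular arc is \emph{positive} for a coloring if its colors read $1,2,3$ in the cyclic order, and \emph{negative} otherwise. A Kempe move changes the signs of exactly those vertices which lie on the chosen cycles.

\begin{lem}\label{lem:parity}
Let $C$ be a $k$-cycle of a coloring $c$ of a closed web $w$, with $2\ell$ vertices.
\begin{enumerate}
\item The numbers of positive and of negative vertices on $C$ are both even.
\item The Kempe move on $C$ changes each of $n_{k+1}$ and $n_{k+2}$ by a number congruent to $\ell+1$ modulo $2$.
\item Modulo $2$, $n(c)$ equals half the number of vertices of $w$.
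\end{enumerate}
\end{lem}
\begin{proof}
As we walk along $C$, sources and sinks alternate, and so do the two colors. Hence the edge of color $k$ points to one side of $C$ at the positive vertices and to the other side at the negative ones. Fix a side. The vertices strictly on that side lie on $k$-cycles, so their number is even. Add to them the vertices of $C$ whose third edge points to that side. The resulting set is perfectly matched by edges of color $k$. This proves (1).

A circle contributes $2$ to $n(c)$, and (2) is clear for it. Apart from circles, the edges of color $j$ define a bijection $\pi_j$ from the sources to the sinks, and $n_j(c)$ is the number of cycles of $\pi_{j+1}^{-1}\pi_{j+2}$. The move on $C$ composes $\pi_{k+1}$ and $\pi_{k+2}$ with cycles of length $\ell$, which gives (2). The product of the signs of the three permutations $\pi_{j+1}^{-1}\pi_{j+2}$ is $1$, which gives (3).
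\end{proof}

\subsection{Foams}
Let
\[
R=\bC[t_1,t_2,t_3]/(t_1+t_2+t_3),\qquad a_k=t_{k+1}-t_{k+2}.
\]
We give $t_k$ the $q$-degree $2$. Let $\bF$ be the fraction field of $R$, and let $R_k$ be the localization of $R$ at the prime $(a_k)$. Since $a_1+a_2+a_3=0$, we have
\begin{equation}\label{eq:minusone}
a_{k+2}/a_{k+1}\equiv-1 \pmod{a_k}\qquad\text{in }R_k.
\end{equation}

We use the deformation by Mackaay and Vaz~\cite{mv} of Khovanov's foams~\cite{kv}, with coefficients in $R$. Closed foams are evaluated as follows.
\begin{itemize}
\item A dot $X$ on a facet satisfies $(X-t_1)(X-t_2)(X-t_3)=0$.
\item A sphere with $0$, $1$ or $2$ dots has the value $0$, $0$ or $-1$. Necks are cut using dual bases for this trace.
\item Consider a theta foam with $\alpha,\beta,\delta\le2$ dots on its sheets, listed in their cyclic order. Its value is $1$ if $(\alpha,\beta,\delta)$ is a cyclic permutation of $(1,2,0)$, is $-1$ for $(2,1,0)$, and is $0$ otherwise.
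\end{itemize}
A linear combination of foams is zero if all its closures have the value zero. The \emph{foam homology} $\F(w)$ of a closed web is the $R$-module spanned by the foams $U\colon\emptyset\to w$. It is graded by
\[
q(U)=\chi(w)-2\chi(U)+2\cdot\#\{\text{dots}\}.
\]
The circle, digon and square rules lift to direct sum decompositions in the foam category~\cite{kv,mv}. We use this in the following form.

\begin{thm}[\textbf{Khovanov, Mackaay-Vaz}]\label{thm:kmv}
Let $w$ be a closed web with $N$ colorings. There are homogeneous linear combinations of foams $U_i\colon\emptyset\to w$ and $U^i\colon w\to\emptyset$, for $1\le i\le N$, such that
\[
U^iU_j=\delta_{ij}\qquad\text{and}\qquad\sum_iU_iU^i=1_w.
\]
The graded rank of $\F(w)$ is $\Kup{w}$. If $w$ is obtained from $w'$ by adding a circle or a digon, then $\F(w)$ is spanned by the images of $\F(w')$ under the foam which creates that circle or digon, decorated with dots.
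\end{thm}

For $u,v\in B^S$, bending the boundary identifies foams from $u$ to $v$ with foams from $\emptyset$ to $u^*v$. We define
\[
K^S_T=\bigoplus_{u,v\in B^S}\F(u^*v)\{\ell(S)\},
\]
with the product given by stacking foams. Setting all $t_k=0$ gives $K^S$. Setting $t_k=e^{2\pi ik/3}$ gives the Gornik algebra $G^S$; see~\cite[Section 3]{mpt}.

A \emph{coloring} $\kappa$ of a foam $U$ assigns colors to its facets, so that the three sheets along any singular arc or circle have distinct colors. Let $U_k(\kappa)$ be the closure of the union of the facets whose color is not $k$. It is a compact orientable surface, because reversing the orientation of the facets of color $k+2$ orients it. Let $D(\kappa)$ be the product, over all dots, of the variables $t_j$, where $j$ is the color of the facet containing the dot. Finally, let $\nu(\kappa)$ be the number of negative singular circles.

The next formula is the $\mathfrak{sl}_3$-form of the evaluation in~\cite{rw}. We derive it in order to fix the signs.

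\begin{prop}\label{prop:eval}
The value of a closed foam $U$ is
\[
\sum_\kappa(-1)^{\nu(\kappa)}D(\kappa)\prod_{k}a_k^{-\chi(U_k(\kappa))/2}.
\]
\end{prop}
\begin{proof}
Over $\bF$, each facet carries three orthogonal idempotents $p_k$ with $Xp_k=t_kp_k$. Put
\[
z_k=a_{k+1}a_{k+2}=-(t_k-t_{k+1})(t_k-t_{k+2}).
\]
By Lagrange interpolation, a sphere decorated by $p_k$ has the value $z_k^{-1}$. So cutting a neck decorated by $p_k$ produces the factor $z_k$. The Vandermonde determinant shows that a theta foam decorated by three idempotents has the value $0$ unless they are distinct. In that case its value is $\pm(a_1a_2a_3)^{-1}$, with the sign of its singular circle.

Now cut the three necks next to every singular circle. A facet $f$ of color $k$ with $m$ boundary circles contributes $z_k^{(m-\chi(f))/2}$, apart from its dots. Each singular circle borders two sheets not of color $k$. So the total exponent of $a_k$, including the contributions of the theta foams, is $-\chi(U_k(\kappa))/2$.
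\end{proof}

\subsection{Web varieties}\label{sec:varieties}
The \emph{web variety} $Q(w)$ of~\cite{fkk} parametrizes the ways of assigning a point of the affine Grassmannian of $\mathrm{PGL}_3$ to each face of $w$. The outer face is sent to the base point, and adjacent faces are at the minuscule distance prescribed by the orientation of their common edge. Remembering only the faces at the boundary gives the map to the Satake fiber, and
\[
Q(u^*v)=Q(u)\times_{F(S)}Q(v).
\]

We use the following familiar model. Identify the affine Grassmannian with the group of based polynomial loops in $\mathrm{PU}(3)$, as in~\cite{ps}. Then the loops on the two sides of an edge $e$ differ by the factor $z\,\mathrm{pr}_e+(1-\mathrm{pr}_e)$, where $\mathrm{pr}_e$ is the orthogonal projection onto a line $L_e\subset\bC^3$. Around a vertex, the product of the three factors has to be the scalar $z$. Differentiating at $z=1$ shows that this forces the three lines to be orthogonal, and the converse is clear. So we have a $T$-equivariant homeomorphism
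\[
Q(w)\cong\{(L_e)_e\mid\text{the three lines at each vertex are mutually orthogonal}\}.
\]

Let $w$ be closed. The $T$-fixed points of $Q(w)$ are the colorings of $w$. The equivariant Chern class $x_e$ of $L_e$ restricts to $t_{c(e)}$ at the coloring $c$.

A point is fixed by the circle $\ker(a_k)\subset T$ if and only if every $L_e$ is either the $k$-th coordinate line or orthogonal to it. The edges of the second kind form cycles, and along each cycle the lines alternate between a line and its orthogonal complement in a fixed plane. So this fixed locus is a disjoint union of products $(\bP^1)^{n_k(c)}$, one for each $k$-cube. Any other circle in $T$ fixes only the colorings.

\section{The Kempe module}\label{sec:module}
Throughout this section, $w$ is a closed web.

\subsection{The definition of $\M(w)$}
Consider the Clifford algebra over $\bF$ with one generator $\gamma_x$ for each vertex $x$ of $w$, subject to
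\[
\gamma_x^2=1,\qquad\gamma_x\gamma_y=-\gamma_y\gamma_x\quad(x\neq y).
\]
For a coloring $c$, let $e_c$ be the product of the $\gamma_x$ over all negative vertices. It is well defined up to a sign, and we fix one. Let $V(w)$ be the $\bF$-vector space of functions $f$ on the set of colorings such that $f(c)\in\bF e_c$.

Let $C$ be a $k$-cycle of $c$ with $2p$ negative and $2r$ positive vertices. If $C$ is not a circle, we put
\[
\psi(C)=\prod_{e\subset C,\ c(e)=k+1}\gamma_{\mathrm{sink}(e)}\gamma_{\mathrm{source}(e)},\qquad d(C)=1+p-r.
\]
The factors in $\psi(C)$ commute. If $C$ is a circle, we put $\psi(C)=1$. We then put $d(C)=-1$ if its color is $k+1$, and $d(C)=1$ if its color is $k+2$.

For a set $A$ of $k$-cycles, let $\psi(A)$ be the product of the $\psi(C)$ and $d(A)$ the sum of the $d(C)$, for $C\in A$. Write $\Delta_j=n_j(c^A)-n_j(c)$ and define the \emph{transport}
\begin{equation}\label{eq:tau}
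\tau_k(c,A)=(-1)^{|A|}\,\psi(A)\;a_{k+1}^{(\Delta_{k+1}-d(A))/2}\;a_{k+2}^{(\Delta_{k+2}+d(A))/2}.
\end{equation}
The exponents are integers by Lemma~\ref{lem:parity}(2). Left multiplication by $\tau_k(c,A)$ maps $R_ke_c$ onto $R_ke_{c^A}$. By Lemma~\ref{lem:parity}(1), $\psi(C)$ commutes with $e_{c'}$ for all $c'$ in the $k$-cube of $c$.

\begin{defn}\label{defn:M}
\textbf{(Kempe module)} Let $\M(w)$ be the set of all $f\in V(w)$ with $f(c)\in Re_c$ for all $c$, such that
\begin{equation}\label{eq:cong}
\sum_{A\subset B}(-1)^{|A|}\,\tau_k(c,A)^{-1}f(c^A)\ \in\ a_k^{|B|}R_k\,e_c
\end{equation}
for every $k$, every coloring $c$ and every set $B$ of $k$-cycles of $c$. We say that $f$ has $q$-degree $m$ if every $f(c)$ has $q$-degree $m+n(c)$.

The \emph{Kempe ring} $\A(w)$ is the set of $R$-valued functions on colorings which satisfy the same congruences with $\tau_k$ and $e_c$ replaced by $1$. It has the ordinary grading.
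\end{defn}

The congruences~\eqref{eq:cong} are homogeneous, since $\tau_k(c,A)$ has $q$-degree $n(c^A)-n(c)$.

Let $Z$ be the set of $k$-cycles of $c$, and let $R_k\langle Z\rangle$ be the ring of functions on subsets of $Z$ from Lemma~\ref{lem:cube}. Define a lattice of functions on the $k$-cube of $c$ by
\[
L_k(c)=\big\{\,c^A\mapsto\tau_k(c,A)\,\varphi(A)\,e_c\ \big|\ \varphi\in R_k\langle Z\rangle\,\big\}.
\]
For fixed $k$ and $c$, the congruences~\eqref{eq:cong} say that $f$ restricts to an element of $L_k(c)$.

\begin{lem}\label{lem:local}
The lattice $L_k(c)$ only depends on the $k$-cube of $c$. The set $\M(w)$ is a graded module over the ring $\A(w)$, and
\[
\M(w)\otimes_RR_k=\bigoplus_{k\text{-cubes}}L_k(c),\qquad \A(w)\otimes_RR_k=\prod_{k\text{-cubes}}R_k\langle Z\rangle.
\]
At any other prime of height one, the congruences impose no condition.
\end{lem}
\begin{proof}
It suffices to compare $c$ with $c'=c^{\{C\}}$. Let $\psi'$ and $d'$ be the data of $C$ for the coloring $c'$. For the other $k$-cycles the data do not change. If $C\notin A$, then~\eqref{eq:tau} gives
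\begin{align*}
\tau_k(c',A)\,\tau_k(c,\{C\})&=\tau_k(c,A\cup\{C\}),\\
\tau_k(c',A\cup\{C\})\,\tau_k(c,\{C\})&=\lambda\,\tau_k(c,A),
\end{align*}
where
\[
\lambda=\psi'\,\psi(C)\,(a_{k+2}/a_{k+1})^{(d'+d(C))/2}.
\]
If $C$ is a circle, then $\lambda=1$. Otherwise $\psi'\psi(C)=-1$ by Lemma~\ref{lem:match}, and $d'+d(C)=2$. In both cases $\lambda\equiv1$ modulo $a_k$, by~\eqref{eq:minusone}. Now Lemma~\ref{lem:cube} gives $L_k(c')=L_k(c)$. The same lemma shows that $\A(w)$ is a ring which acts on $\M(w)$.

Given a local solution at a prime of height one, clear its denominators and multiply it by a high power of those $a_j$ which do not lie in that prime. The result satisfies all the congruences. This proves the claims about the localizations.
\end{proof}

\subsection{From foams to functions}
Let $U\colon\emptyset\to w$ be a foam. Each singular arc of $U$ joins a source $x$ of $w$ to a sink $y$. For a coloring $\kappa$ of $U$, put
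\[
\gamma(\kappa)=(-1)^{\nu(\kappa)}\prod_{\text{negative singular arcs}}\gamma_x\gamma_y.
\]
If $\kappa$ restricts to the coloring $c$ of $w$, then $\gamma(\kappa)=\pm e_c$. We define $\Phi(U)\in V(w)$ by
\begin{equation}\label{eq:Phi}
\Phi(U)(c)=\sum_{\kappa|_w=c}\gamma(\kappa)\,D(\kappa)\prod_ka_k^{(n_k(c)-\chi(U_k(\kappa)))/2}.
\end{equation}
The exponents are integers, because $U_k(\kappa)$ is orientable and has $n_k(c)$ boundary circles. Counting facets and singular arcs gives
\[
\sum_k\chi(U_k(\kappa))=2\chi(U)-\chi(w).
\]
Hence $\Phi(U)$ has $q$-degree $q(U)$. Adding a dot next to the edge $e$ multiplies $\Phi(U)(c)$ by $t_{c(e)}$. For $w=\emptyset$ we recover Proposition~\ref{prop:eval}.

\begin{prop}\label{prop:foamsinM}
For every foam $U\colon\emptyset\to w$, we have $\Phi(U)\in\M(w)$.
\end{prop}
\begin{proof}
The only denominators in~\eqref{eq:Phi} are powers of the $a_k$. So it suffices to show that $\Phi(U)$ lies in the sum of the lattices $L_k(c)$, for each $k$. By cyclic symmetry we may take $k=3$.

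Fix a coloring $\kappa$ of $U$, with boundary coloring $c$. For a set $P$ of connected components of $U_3(\kappa)$, let $\kappa^P$ be obtained by exchanging the colors $1$ and $2$ on these components. Its boundary coloring is $c^{\partial P}$. The colorings of $U$ fall into classes $\{\kappa^P\}_P$. By Lemma~\ref{lem:local}, it is enough to show that the contribution of the class of $\kappa$ to~\eqref{eq:Phi} lies in $L_3(c)$.

\smallskip
We first exchange the colors on a single component $\Sigma$, of genus $g$ and with $b$ boundary circles. We use the following notation.
\begin{itemize}
\item $\Sigma^1$ and $\Sigma^2$ are the parts of $\Sigma$ of color $1$ and $2$. Both are compact orientable surfaces.
\item $\Sigma$ contains $p$ negative singular arcs, $r$ positive singular arcs, and $z$ singular circles.
\item $o$ is the number of components of $\partial\Sigma$ which are circles of color $1$ without vertices.
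\end{itemize}
Then $\partial\Sigma$ has $2p$ negative and $2r$ positive vertices, so
\[
d(\partial\Sigma)=b+p-r-2o.
\]

The exchange reverses the sign of each singular arc and circle on $\Sigma$. Since $(\gamma_x\gamma_y)^{-1}=-\gamma_x\gamma_y$, it multiplies $\gamma(\kappa)$ by $(-1)^{z+p}\,\Gamma$, where $\Gamma$ is the product of the $\gamma_x\gamma_y$ over all singular arcs on $\Sigma$. These arcs and the edges of color $1$ in $\partial\Sigma$ are two matchings on the vertices of $\partial\Sigma$. Suppose that together they form $h$ closed curves. Then Lemma~\ref{lem:match} gives $\Gamma=(-1)^h\psi(\partial\Sigma)$. The surface $\Sigma^1$ has $h+z+o$ boundary circles, and this number has the parity of $\chi(\Sigma^1)$. Therefore $\gamma(\kappa)$ gets multiplied by
\begin{equation}\label{eq:signchange}
(-1)^{\chi(\Sigma^1)+o+p}\,\psi(\partial\Sigma).
\end{equation}

The exchange does not affect $U_3$. It raises $\chi(U_1)$ and lowers $\chi(U_2)$ by
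\[
\delta=\chi(\Sigma^1)-\chi(\Sigma^2)=2\chi(\Sigma^1)-(2-2g-b)-(p+r).
\]
So the monomial in $a_1$ and $a_2$ in~\eqref{eq:Phi} gets multiplied by
\[
a_1^{(\Delta_1-\delta)/2}\,a_2^{(\Delta_2+\delta)/2}.
\]
Combining this with~\eqref{eq:signchange} and dividing by $\tau_3(c,\partial\Sigma)$ leaves the scalar
\[
u_\Sigma=(-1)^{\chi(\Sigma^1)+o+p+b}\,(a_2/a_1)^{(\delta-d(\partial\Sigma))/2}.
\]
The exponent of $a_2/a_1$ equals $\chi(\Sigma^1)-1+g-p+o$. By~\eqref{eq:minusone}, we obtain
\begin{equation}\label{eq:u}
u_\Sigma\equiv(-1)^{g+b-1}\pmod{a_3}.
\end{equation}

\smallskip
Now exchange the colors on a set $P$ of components. The changes in $\gamma$, $\psi$, $d$ and in the Euler characteristics are multiplicative or additive over $P$. The terms $\Delta_1$ and $\Delta_2$ cancel exactly against those in $\tau_3(c,\partial P)$. Moreover, the power of $a_3$ in~\eqref{eq:Phi} is the product of the factors $a_3^{g+b-1}$ over all components.

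It follows that the contribution of the class of $\kappa$, divided by the transport, is an element of $R_3e_c$ times a tensor product $\bigotimes_\Sigma\varphi_\Sigma$. Here $\varphi_\Sigma$ is the function on sets of boundary circles of $\Sigma$ given by
\[
\varphi_\Sigma=a_3^{g+b-1}\big(D_\Sigma\,\mathbf 1_{\emptyset}+u_\Sigma D'_\Sigma\,\mathbf 1_{\partial\Sigma}\big).
\]
The symbol $\mathbf 1_A$ denotes the indicator function of the single set $A$. The monomials $D_\Sigma$ and $D'_\Sigma$ are the contributions of the dots on $\Sigma$ before and after the exchange, so they are congruent modulo $a_3$. For $b=0$ the two indicator functions coincide and $\varphi_\Sigma$ is a scalar.

It remains to check that $\varphi_\Sigma\in R_3\langle\partial\Sigma\rangle$. For a proper subset $B\subset\partial\Sigma$, the alternating sum of $\varphi_\Sigma$ over the subsets of $B$ is $a_3^{g+b-1}D_\Sigma$. This is divisible by $a_3^{|B|}$. For $B=\partial\Sigma$, the alternating sum is
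\[
a_3^{g+b-1}\big(D_\Sigma+(-1)^bu_\Sigma D'_\Sigma\big).
\]
This is divisible by $a_3^b$. Indeed, that is obvious for $g\geq1$, and for $g=0$ it follows from~\eqref{eq:u}.
\end{proof}

\begin{ex}
Let $w$ be the theta web, with source $x$ and sink $y$. Then $n_k(c)=1$ for all $k$ and all six colorings. The undotted half of the theta foam has $\Phi(U)(c)=1$ on the three positive colorings and $\Phi(U)(c)=\gamma_x\gamma_y$ on the three negative ones. For positive $c$, the unique $k$-cycle has $d=0$, and its transport is $\gamma_x\gamma_y$. So $\M(w)=\A(w)\,\Phi(U)$, where $\A(w)$ is the usual fixed point description of the equivariant cohomology of the flag variety.
\end{ex}

\section{Foam homology and the web algebra}\label{sec:algebra}

\subsection{Convolution}
Let $u$, $v$ and $v'$ be webs with the same boundary $S$, which may be empty. A coloring of $u^*v$ is a pair $(c,c')$ of colorings of $u$ and $v$ which agree on $S$. Let $2b_k$ be the number of boundary points whose color is not $k$, and let $\mu(c')$ be the number of negative sources of $v$.

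We work in the Clifford algebra generated by the disjoint union of the vertices of $u$, $v$ and $v'$. In it we identify each vertex of $v\subset u^*v$ with the corresponding vertex of $v^*\subset v^*v'$.

\begin{defn}\textbf{(Convolution)}
For $f\in V(u^*v)$ and $g\in V(v^*v')$, define $f*g\in V(u^*v')$ by
\begin{equation}\label{eq:conv}
(f*g)(c,c'')=\sum_{c'}(-1)^{\mu(c')}\,f(c,c')\,g(c',c'')\prod_ka_k^{m_k(c,c',c'')},
\end{equation}
where $c'$ runs over the colorings of $v$ which agree with $c$ and $c''$ on $S$, and
\[
m_k(c,c',c'')=\tfrac12\big(b_k+n_k(c,c'')-n_k(c,c')-n_k(c',c'')\big).
\]
\end{defn}

The $m_k$ are integers. Indeed, in each of the three webs, the edges not of color $k$ form $b_k$ arcs and some closed curves. Orient the arcs along the edges of color $k+1$ and against those of color $k+2$. They then define three bijections between the same two sets of $b_k$ boundary points, and we can compare signs as in Lemma~\ref{lem:parity}(3). Note also that the generators belonging to $v$ cancel in~\eqref{eq:conv}.

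\begin{lem}\label{lem:glue}
For foams $U\colon u\to v$ and $U'\colon v\to v'$, we have $\Phi(U'U)=\Phi(U)*\Phi(U')$.
\end{lem}
\begin{proof}
A coloring of $U'U$ is a pair of colorings $\kappa,\kappa'$ which induce the same coloring $c'$ of $v$. The contributions of the dots multiply. The surfaces $U_k$ and $U'_k$ are glued along $b_k$ arcs and some circles. So the Euler characteristic of their union is $\chi(U_k)+\chi(U'_k)-b_k$, which accounts for the exponents $m_k$.

For the signs, note that a vertex of $v$ is a sink in one of $u^*v$ and $v^*v'$, and a source in the other. So the negative singular arcs of $U$ and $U'$, each directed from its source to its sink, line up into directed paths and cycles.

Multiply the factors $\gamma_x\gamma_y$ along such a path, in order. The result is the factor of the corresponding singular arc of $U'U$. In $\gamma(\kappa)\gamma(\kappa')$, however, the factors from $U$ stand to the left of those from $U'$. Consecutive factors anticommute and all others commute. So reordering costs one sign for each vertex of the path at which an arc of $U'$ is followed by an arc of $U$. These vertices are the sources of $v$ on the path.

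For a cycle, start with an arc of $U$. The ordered product is $1$, and reordering costs one sign for each source of $v$ on the cycle, except the starting point. Thus, after multiplication by $(-1)^{\mu(c')}$, every path gives the correct factor and every cycle gives $-1$. The latter is the sign of a negative singular circle of $U'U$.
\end{proof}

\subsection{Duality}
Take $u=v'=\emptyset$, and let $v=w$ be closed. Then~\eqref{eq:conv} becomes a pairing $V(w)\times V(w^*)\to\bF$, given by
\begin{equation}\label{eq:pair}
\langle f,g\rangle=\sum_c(-1)^{\mu(c)}\frac{f(c)\,g(c)}{a_1^{n_1(c)}a_2^{n_2(c)}a_3^{n_3(c)}}.
\end{equation}

\begin{lem}\label{lem:integral}
If $f\in\M(w)$ and $g\in\M(w^*)$, then $\langle f,g\rangle\in R$.
\end{lem}
\begin{proof}
It suffices to show that the part of~\eqref{eq:pair} belonging to one $k$-cube lies in $R_k$, and we may take $k=3$. Let $c$ be a coloring and $Z$ its set of $3$-cycles. Passing from $w$ to $w^*$ preserves $d(C)$ and replaces $\psi(C)$ by its inverse. Let $\tau^*_3$ be the transport for $w^*$, and write
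\[
f(c^A)=\tau_3(c,A)\,\varphi(A)\,e_c,\qquad g(c^A)=\tau^*_3(c,A)\,\varphi'(A)\,e_c,
\]
with $\varphi,\varphi'\in R_3\langle Z\rangle$.

If $C$ has $2\ell(C)$ vertices, then the move on $C$ changes $\mu$ by $\ell(C)$ modulo $2$. Since $\psi(A)$ commutes with $e_c$, the part of~\eqref{eq:pair} in question is a unit of $R_3$ times
\[
a_3^{-|Z|}\sum_{A\subset Z}\varphi(A)\,\varphi'(A)\prod_{C\in A}(-1)^{\ell(C)}(a_2/a_1)^{d(C)}.
\]
We have $d(C)\equiv\ell(C)+1$ modulo $2$. So each factor in the last product is congruent to $-1$ modulo $a_3$. By Lemma~\ref{lem:cube}, the sum is therefore the alternating sum of an element of $R_3\langle Z\rangle$. Such a sum is divisible by $a_3^{|Z|}$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For every closed web $w$, the map $\Phi$ induces an isomorphism of graded $R$-modules
\[
\F(w)\cong\M(w),
\]
under which a dot on the edge $e$ acts as multiplication by $t_{c(e)}$. The pairing~\eqref{eq:pair} between $\M(w)$ and $\M(w^*)$ is perfect.
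\end{thm}
\begin{proof}
We first regard $\Phi$ as a map on formal linear combinations of foams. By Lemma~\ref{lem:glue} and Proposition~\ref{prop:eval}, the value of a closed foam $U'U$ is $\langle\Phi(U),\Phi(U')\rangle$.

Take $U_i$ and $U^i$ as in Theorem~\ref{thm:kmv}. Then $\langle\Phi(U_j),\Phi(U^i)\rangle=\delta_{ij}$. The spaces $V(w)$ and $V(w^*)$ have dimension $N$, so the $\Phi(U_i)$ and the $\Phi(U^i)$ are dual bases of them. Thus every $f\in V(w)$ satisfies
\begin{equation}\label{eq:expand}
f=\sum_i\langle f,\Phi(U^i)\rangle\,\Phi(U_i).
\end{equation}
For $f=\Phi(U)$, the coefficients in~\eqref{eq:expand} are the values $U^iU$. These are the coordinates of $U$ in the basis $\{U_i\}$ of $\F(w)$. So $\Phi$ is well defined and injective on $\F(w)$.

By Proposition~\ref{prop:foamsinM}, the image of $\Phi$ lies in $\M(w)$, and $\Phi(U^i)\in\M(w^*)$. Conversely, if $f\in\M(w)$, then the coefficients in~\eqref{eq:expand} belong to $R$ by Lemma~\ref{lem:integral}. So $f$ is in the image.

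The same argument shows that the $\Phi(U^i)$ form an $R$-basis of $\M(w^*)$. Hence the pairing is perfect. The statements about degrees and dots were noted after~\eqref{eq:Phi}.
\end{proof}

Combining this with Lemma~\ref{lem:glue}, we obtain a description of the web algebra without foams.

\begin{thm}\label{thm:algebra}
For every sign string $S$, there is an isomorphism of graded $R$-algebras
\[
K^S_T\cong\bigoplus_{u,v\in B^S}\M(u^*v)\{\ell(S)\}.
\]
On the right, $\M(u^*v)$ and $\M(v^*v')$ are multiplied by the convolution~\eqref{eq:conv}, and all other products are zero. The algebra $K^S$ is the quotient by the ideal $(t_1,t_2,t_3)$.\qed
\end{thm}

\begin{rem}
The definition of $\M(w)$ and the proofs so far only divide by the $a_k$. They hold without change over $\bZ[t_1,t_2,t_3]$.
\end{rem}

\section{The Kempe curve and the cohomology of web varieties}\label{sec:curve}

\subsection{The Kempe curve}
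Let $w$ be a closed web. The \emph{Kempe curve} is $C(w)=\operatorname{Proj}\A(w)$. It comes with a finite map
\[
\pi\colon C(w)\to\operatorname{Proj}R=\bP^1,
\]
and we write $\cO(1)$ also for $\pi^*\cO(1)$.

Lemma~\ref{lem:local} describes $C(w)$ completely. It has one component for each coloring, and $\pi$ maps each component isomorphically to $\bP^1$. The components only meet over the three points $a_k=0$. Over such a point, the components in a $k$-cube are joined in the complete intersection singularity of Lemma~\ref{lem:cube}. In particular, $C(w)$ is Gorenstein.

This curve records the one-skeleton of the web variety. By Section~\ref{sec:varieties}, the congruences defining $\A(w)$ are those satisfied by the equivariant cohomology of the products of projective lines in that one-skeleton. So restriction to the fixed points gives a ring homomorphism
\begin{equation}\label{eq:res}
H_T^*(Q(w))\to\A(w).
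\end{equation}
If $Q(w)$ has no odd cohomology, then~\eqref{eq:res} is an isomorphism by the Chang-Skjelbred lemma~\cite{cs}. In that case $H_T^*(Q(w))$ is the module of sections of the trivial line bundle on $C(w)$.

Let $\varepsilon\in\{0,1\}$ be the parity of half the number of vertices of $w$. By Lemma~\ref{lem:parity}(3), $\M(w)$ is concentrated in the $q$-degrees $2j-\varepsilon$, with $j\in\bZ$. Grade it by $j$, and let $\Theta$ be the associated coherent sheaf on $C(w)$.

\begin{thm}\label{thm:theta}
The sheaf $\Theta$ is a line bundle, and the following hold.
\begin{enumerate}
\item The part of $\F(w)$ of $q$-degree $2j-\varepsilon$ is $H^0(C(w),\Theta(j))$.
\item We have $\Theta^{\otimes2}\cong\omega_{C(w)}(2-\varepsilon)$. In particular, $\Theta(-1)$ is a theta characteristic if $\varepsilon=0$.
\item If $\pi_*\Theta\cong\bigoplus_i\cO(-j_i)$, then $\Kup{w}=\sum_iq^{2j_i-\varepsilon}$.
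\item The degree of $\Theta$ on the component of a coloring $c$ is $(n(c)-\varepsilon)/2$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:local}, $\M(w)$ is free of rank one over $\A(w)$ after localizing at any prime of $R$ of height one. So $\Theta$ is a line bundle. By Theorems~\ref{thm:main} and~\ref{thm:kmv}, $\M(w)$ is a free $R$-module of graded rank $\Kup{w}$. A free graded $R$-module is the module of sections of its sheaf on $\bP^1$, which proves (1) and (3).

By the same lemma, evaluation at $c$ maps $\M(w)$ onto $Re_c$ after localizing at any prime of height one. It sends elements of degree $j$ to polynomials of degree $j+(n(c)-\varepsilon)/2$. This proves (4).

For (2), apply the anti-automorphism of the Clifford algebra which fixes all $\gamma_x$. It inverts each $\psi(C)$, so it induces an $\A(w)$-linear isomorphism $\M(w)\cong\M(w^*)$. Thus~\eqref{eq:pair} gives a perfect pairing
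\[
\pi_*\Theta\otimes\pi_*\Theta\to\cO(-\varepsilon),
\]
for which the elements of $\A(w)$ are self-adjoint. Duality for the finite map $\pi$ turns it into an isomorphism
\[
\Theta(\varepsilon)\cong\mathcal Hom(\Theta,\omega_{C(w)/\bP^1}).
\]
Finally, $\omega_{C(w)/\bP^1}\cong\omega_{C(w)}(2)$.
\end{proof}

\begin{ex}\label{ex:cube}
Let $w$ be the graph of the cube. One square move and four digon moves, two in each term, give
\[
\Kup{w}=2[2]^2[3]=2q^{-4}+6q^{-2}+8+6q^2+2q^4.
\]
So there are $24$ colorings. In six of them, parallel edges have equal colors, and $n(c)=6$. A Kempe move on a face turns such a coloring into one with $n(c)=4$, in which exactly one of the three classes of parallel edges is monochromatic. Together with the permutations of the colors, this produces the other $18$ colorings. Permutations of the colors are themselves composites of Kempe moves, so $C(w)$ is connected.

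The bundle $\Theta(-1)$ has degree $6\cdot2+18\cdot1=30$. Thus $C(w)$ has arithmetic genus $31$, and $\Theta(-1)$ is a theta characteristic with $h^0=2\cdot2+6=10$.
\end{ex}

\subsection{Series-parallel webs}
We call a closed web \emph{series-parallel} if it can be reduced to the empty web by repeatedly removing circles and digons which bound faces. The ring $H_T^*(Q(w))$ acts on $\F(w)$ by~\eqref{eq:res} and Theorem~\ref{thm:main}, and the class $x_e$ acts as a dot on $e$.

\begin{thm}\label{thm:sp}
For a closed web $w$, the following are equivalent.
\begin{enumerate}
\item $w$ is series-parallel.
\item $\F(w)$ is a free $H_T^*(Q(w))$-module on one homogeneous generator.
\item $\F(w)$ is generated as an $\A(w)$-module by one homogeneous element.
\item The number $n(c)$ is the same for all colorings $c$ of $w$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Adding a circle multiplies $Q(w)$ by $\bP^2$, and adding a digon replaces it by a $\bP^1$-bundle over it. So $H_T^*(Q(w))$ is a free $R$-module whose rank is the number of colorings. By the last part of Theorem~\ref{thm:kmv} and induction, $\F(w)$ is obtained from a single foam by adding dots. This gives a surjection $H_T^*(Q(w))\to\F(w)$ between free $R$-modules of the same rank, and (2) follows.

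Clearly (2) implies (3). Assume (3), and let $f$ be the generator. For every $c$, the value $f(c)$ generates $Re_c$ at all primes of height one, by Lemma~\ref{lem:local}. So it is a non-zero constant multiple of $e_c$. This means that $f$ has $q$-degree $-n(c)$ for every $c$, which is (4).

\smallskip
Assume (4), and that $w$ is non-empty. Removing a circle lowers all $n(c)$ by $2$, and removing a digon lowers them by $1$. By induction, it therefore suffices to find a bounded face which is a circle or a digon. Choose a connected component of $w$ with no other component in its bounded faces. It also satisfies (4), so we may assume that it is all of $w$, and that it has vertices. A web has no bridges, so its faces are bounded by simple cycles.

We first find a bounded face whose edges lead to pairwise distinct neighboring faces. Consider closed discs which contain a vertex and whose boundary crosses $w$ in exactly two points. Such discs exist: take one which contains all of $w$ except for a short piece of an outer edge. Let $E$ be such a disc with the fewest vertices. Counting edges shows that $E$ contains a cycle of $w$, and hence a face $G$.

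Suppose that $G$ shares two edges with a face $G'$. The set $G'\cap E$ is connected. So there is a simple closed curve in $E$ which runs through $G$ and $G'$ and crosses only those two edges. It encloses exactly one endpoint of each of them, contradicting the minimality of $E$.

Now label the faces of $w$ by $\bZ/3$, so that the label increases by one whenever we cross an edge from its right to its left. Give each edge the color which differs from the labels of its two faces. For this coloring $c$, the $k$-cycles are the boundaries of the faces with label $k$.

Say that $G$ has label $3$ and has $2m$ sides, and make the Kempe move on $\partial G$. The boundaries of the $m$ neighbors with label $1$ merge into one $1$-cycle. Those of the $m$ neighbors with label $2$ merge into one $2$-cycle. So $n$ changes by $2-2m$. By (4) we get $m=1$, i.e. $G$ is a digon.
\end{proof}

Note that condition (4) only depends on $w$ as an abstract graph. Moreover, it is unaffected by adding or removing a circle or a digon.

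\subsection{Kamnitzer's question}
For $\mathfrak{sl}_2$, each summand of the arc algebra is a free module of rank one over the cohomology of the corresponding fiber product. The equivariant form of Kamnitzer's question asks the same of the summands of $K^S_T$. We can now say exactly when this holds.

\begin{thm}\label{thm:strings}
The following are equivalent.
\begin{enumerate}
\item For all $u,v\in B^S$, the module $\F(u^*v)$ is free on one homogeneous generator over $H_T^*(Q(u)\times_{F(S)}Q(v))$.
\item We have $\ell(S)\le5$, or $S$ is a cyclic rotation of $(++-+--)$ or $(++--+-)$.
\end{enumerate}
In these cases ${}_uK_v\cong H^*(Q(u)\times_{F(S)}Q(v))$ for all $u,v\in B^S$, up to degree shifts.
\end{thm}
\begin{proof}
Call $S$ \emph{good} if all the webs $u^*v$ are series-parallel. By Theorem~\ref{thm:sp}, this is equivalent to (1). It is invariant under rotating $S$ and under reversing all signs. The last claim of the theorem follows from (1) by setting $t_k=0$, since the varieties are then iterated projective bundles.

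\smallskip
We first show that the strings in (2) are good. We use two facts.

The first is that a basis web with at most six boundary points is a forest or the hexagon, whose boundary signs alternate. Indeed, suppose it has an interior face, and consider the outer cycle of a maximal $2$-connected subgraph. All faces inside this cycle have at least six sides. By Euler's formula, at least six edges leave the cycle on the outside, and there are exactly six only if the cycle bounds a single hexagon. These edges lead to disjoint non-empty sets of boundary points. A basis web with two boundary points is an arc, so the claim follows.

The second fact is that a closed web with at most six vertices is series-parallel. Each of its components with vertices has at most five faces on the sphere, so one of them is a digon by Euler's formula. We can remove that digon and use induction.

A forest with $\ell$ boundary points and $s$ components has $\ell-2s$ vertices. This settles the case $\ell(S)\le5$. For $\ell(S)=6$, it only leaves pairs of trees with four vertices. There are three kinds of such trees.
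\begin{itemize}
\item A central vertex joined to three others. The boundary signs are all equal.
\item A path whose two middle legs point to opposite sides. The boundary is a rotation of $(+++---)$.
\item A path whose two middle legs point to the same side. The boundary is a rotation of $(++-+--)$ or $(++--+-)$.
\end{itemize}
In the last case the tree is determined by its boundary. The double $u^*u$ of a tree is series-parallel, since two legs at a common vertex give a digon. So the strings in (2) are good.

\smallskip
Conversely, up to rotation and reversal of all signs, there are three other strings of length six. The cube is not series-parallel, and it can be cut into two trees in two ways. Taking a vertex together with its three neighbors shows that $(++++++)$ is not good. Taking the path $000$, $100$, $110$, $111$ shows that $(+++---)$ is not good. For $(+-+-+-)$, the double of the hexagon is the hexagonal prism, which has no digon.

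Now suppose that $S'$ is obtained from $S$ by inserting an adjacent pair of opposite signs, or by replacing one sign with two copies of the opposite sign. Attaching an arc or a Y maps $B^S$ into $B^{S'}$, and it adds a circle or a digon to $u^*v$. So if $S$ is not good, then neither is $S'$.

Up to the symmetries above, the strings of length seven are
\[
(--+++++),\qquad(-+-++++),\qquad(-++-+++).
\]
They arise by the second operation from $(++++++)$, $(-+-+-+)$ and $(---+++)$, respectively. A string of length eight either has two equal adjacent signs, and then arises from one of length seven, or it arises from the alternating string of length six. Any longer string arises from a shorter one of length at least seven. So no further string is good.
\end{proof}

Finally, we answer the question as it was posed, without the torus and without any compatibility with the dots. Its statement in~\cite{mpt} can be read in two ways. We let $\mathcal C_{uv}$ denote either of
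\[
H^*\big(Q(u)\times_{F(S)}Q(v)\big)\qquad\text{and}\qquad H^*(Q(u))\otimes_{H^*(F(S))}H^*(Q(v)),
\]
with an arbitrary degree shift. About the convolution product we only assume that it makes $\mathcal C=\bigoplus_{u,v}\mathcal C_{uv}$ a graded algebra in which $\mathcal C_{uv}=1_u\mathcal C1_v$, for orthogonal idempotents $1_u$ of degree zero.

\begin{thm}\label{thm:no}
For $S=(++++++)$, there is no degree preserving algebra isomorphism between $\mathcal C$ and $K^S$.
\end{thm}
\begin{proof}
The set $B^S$ has five elements. Three of them are pairs of Y's, and two are trees with a central vertex. The values of $\Kup{u^*v}$ are as follows.
\[
\begin{array}{ll}
\text{the same pair of Y's} & [2]^2[3]^2\\
\text{two different pairs of Y's} & [2]^2[3]\\
\text{a pair of Y's and a tree} & [2]^3[3]\\
\text{the same tree} & [2]^4[3]\\
\text{two different trees} & 2[2]^2[3]
\end{array}
\]
In the last case $u^*v$ is the cube. In all other cases it is series-parallel.

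The graded dimension of ${}_uK_v$ is $q^6\Kup{u^*v}$. So the degree zero part of $K^S$ is $\bC^5$, spanned by the identity foams. A degree preserving isomorphism must therefore send the five idempotents $1_u\in\mathcal C$ to the identity foams, in some order. Hence it maps each $\mathcal C_{uv}$ onto one of the summands of $K^S$.

For the two different trees, the lowest degree part of ${}_uK_v$ has dimension $2$. We claim that the lowest degree part of every $\mathcal C_{uv}$ has dimension $1$, which is a contradiction.

The varieties $Q(u)$ of the five forests, and the varieties $Q(u^*v)$ of the series-parallel webs, are iterated projective bundles. So they are connected. For the cube, every connected component of the projective variety $Q(u^*v)$ contains a $T$-fixed point, by Borel's fixed point theorem. Any two fixed points are joined by a chain of projective lines, by Example~\ref{ex:cube} and Section~\ref{sec:varieties}. So this variety is connected as well. The claim follows in both readings.
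\end{proof}

By Theorem~\ref{thm:strings}, six is the smallest length at which the summands ${}_uK_v$ can differ from the cohomology of the fiber products. For every $S$, the correct statement is Theorem~\ref{thm:algebra}. One keeps the fixed points and the one-skeleton of these fiber products, and one replaces the trivial bundle on the Kempe curve by $\Theta$.

\appendix
\section{Functions on cubes and Clifford monomials}

Here we collect the two elementary facts used above. For a finite set $Z$, let $R_k\langle Z\rangle$ be the set of functions $\varphi$ from the subsets of $Z$ to $R_k$ such that
\[
\sum_{A\subset B}(-1)^{|A|}\varphi(A)\in a_k^{|B|}R_k\qquad\text{for all }B\subset Z.
\]

\begin{lem}\label{lem:cube}
Under pointwise multiplication, $R_k\langle Z\rangle$ is a ring isomorphic to
\[
R_k[y_z\mid z\in Z]\big/\big(y_z(y_z-a_k)\big).
\]
It has the following properties.
\begin{enumerate}
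\item $R_k\langle Z\sqcup Z'\rangle=R_k\langle Z\rangle\otimes_{R_k}R_k\langle Z'\rangle$.
\item It is stable under replacing the argument $A$ by its symmetric difference with a fixed set.
\item If $u_z\equiv1$ modulo $a_k$ for all $z\in Z$, then $A\mapsto\prod_{z\in A}u_z$ is a unit in it.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y_z(A)=a_k$ if $z\in A$, and $y_z(A)=0$ otherwise. By M\"obius inversion, the products $\prod_{z\in B}y_z$, for $B\subset Z$, form a basis of $R_k\langle Z\rangle$. This gives the presentation and (1).

If $Z$ is a point, the ring consists of the pairs of elements of $R_k$ which are congruent modulo $a_k$. In that case (2) and (3) are clear, and the general case follows from (1).
\end{proof}

\begin{lem}\label{lem:match}
Let $\sigma$ and $\sigma'$ be bijections from a set of $m$ sources to a set of $m$ sinks, and put $\Gamma(\sigma)=\prod_x\gamma_x\gamma_{\sigma(x)}$. Then
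\[
\Gamma(\sigma)\,\Gamma(\sigma')=(-1)^h,
\]
where $h$ is the number of cycles of $\sigma^{-1}\sigma'$.
\end{lem}
\begin{proof}
The factors of $\Gamma(\sigma)$ commute and square to $-1$, so $\Gamma(\sigma)^2=(-1)^m$. Permuting the sinks gives
\[
\Gamma(\sigma')=\operatorname{sgn}(\sigma^{-1}\sigma')\,\Gamma(\sigma)=(-1)^{m-h}\,\Gamma(\sigma).\qedhere
\]
\end{proof}

\end{document}
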